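# Averaging witnesses: a short proof that the Helly approximation property is equivalent to non-trivial type

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ivanov proved that a dimension-free approximate Helly theorem holds in a Banach space $X$ if and only if $X^*$, or equivalently $X$, has non-trivial type. We give a short elementary proof of this characterization and of the quantitative colorful theorem behind it. The proof uses no subdifferential calculus, and it does not quote the Maurey–Pisier theorem, Goldstine's theorem or the self-duality of non-trivial type. It also lowers the constant from $6$ to $2$ and determines the Helly radius of spaces of trivial type exactly.

## 1. Introduction

All spaces are real. We write $B_X$ for the closed unit ball of $X$ and $[m]=\{1,\dots,m\}$. The $\varepsilon_i$ are independent uniform signs, independent of all other random variables. A space $Y$ has *type* $p\in(1,2]$ if there is a constant $T$ such that
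$$\mathbb E\Big\|\sum_i\varepsilon_iy_i\Big\|\le T\Big(\sum_i\|y_i\|^p\Big)^{1/p}$$
for all finite sequences in $Y$. The least such $T$ is $T_p(Y)$. A space has *non-trivial type* if it has type $p$ for some $p>1$.

Let $h_k(X)$ be the infimum of all $r$ with the following property: if any $k$ members (repetitions allowed) of a finite family of convex sets in $X$ have a common point in $B_X$, then some point of $X$ is within distance $r$ of every member. The origin shows that $h_k(X)\le1$. The space $X$ has the *Helly approximation property* if $h_k(X)\to0$.

### Previous results

Adiprasito, Bárány, Mustafa and Terpai [1] proved $h_k\le k^{-1/2}$ for Euclidean spaces. Ivanov [5] proved that uniformly convex spaces have the Helly approximation property. In [6, Theorems 1.1–1.3] he proved the bound
$$h_k(X)\le 6\,T_p(X^*)\,k^{-1+1/p},$$
a colorful version controlling the average of the radii, and the characterization stated in the abstract. His proof has three parts.

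* The upper bound passes to a finite-dimensional subspace and controls the type of its dual. It then applies subdifferential calculus at an optimal center, followed by a colorful Maurey lemma.
* The converse builds an example in $\ell_\infty^{2k}$ and transfers it to $X$ by the Maurey–Pisier theorem [8] and Goldstine's theorem. This gives $h_k(X)\ge k/(2k-1)$ when $X^*$ has trivial type.
* The passage between $X$ and $X^*$ uses Pisier's $K$-convexity theorem [11].

Ivanov and Kadets [7] later showed that the exponent is optimal at the supremal type of $X^*$, and gave an infratype variant. For the characterization they take the first two parts from [6]. For the third they cite [8] and Giesy's duality theorem [4]. I know of no other proof.

### Results

A subspace $Y\subset X^*$ is *norming* if $\|x\|=\sup_{\varphi\in B_Y}\varphi(x)$ for all $x\in X$. We need two examples: $X^*$ is norming for $X$, and $X\subset X^{**}$ is norming for $X^*$.

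**Theorem 1.** *Let $X$ be a Banach space and let $Y\subset X^*$ be a norming subspace of type $p$. Let $\mathcal F_1,\dots,\mathcal F_k$ be non-empty finite families of convex sets in $X$ such that $B_X\cap K_1\cap\dots\cap K_k\neq\emptyset$ whenever $K_i\in\mathcal F_i$ for all $i$. Then there is $x\in B_X$ with*
$$\frac1k\sum_{i=1}^k\ \max_{K\in\mathcal F_i}\operatorname{dist}(x,K)\le 2\,T_p(Y)\,k^{-1+1/p}.$$
*In particular, taking all the families equal, $h_k(X)\le 2\,T_p(Y)\,k^{-1+1/p}$.*

**Theorem 2.** *For a Banach space $X$ the following are equivalent:*

* (a) *$X$ has the Helly approximation property;*
* (b) *$h_k(X)<1$ for some $k$;*
* (c) *$X$ has non-trivial type;*
* (d) *$X^*$ has non-trivial type.*

Theorem 1 with $Y=X^*$ gives Theorems 1.1 and 1.2 of [6], with $2$ in place of $6$. Theorem 2 is Theorem 1.3 of [6] with the extra condition (b). That condition shows that $h_k(X)=1$ for every $k$ when $X$ has trivial type, improving the bound $k/(2k-1)$ of [6] and [7, Corollary 8.1].

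### What is new

The main contribution is the proof, which rests on three observations.

1. **Average the witnesses.** Pick a random set of each color and a point $q$ common to the chosen sets. The conditional mean of $q$ given one of the sets lies in that set, and on average it is close to the mean of $q$.
2. **Apply Helly's property to arbitrary vectors.** It directly produces a signed sum with cancellation in $X$ itself. No example has to be transferred from a model space.
3. **Duality comes for free.** The first argument leads from type of $X^*$ to Helly in $X$, and the second from Helly in $X$ to type of $X$. Exchanging $X$ and $X^*$ closes the cycle.

The only outside tools are the Hahn–Banach theorem (to know that $X^*$ is norming) and the finite-dimensional minimax theorem [12, Corollary 37.3.2]:

> If $P$ and $M$ are non-empty compact convex sets in finite-dimensional spaces, and $L:P\times M\to\mathbb R$ is continuous, convex in the first variable and concave in the second, then $\min_P\max_M L=\max_M\min_P L$.

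Section 5 shows how to replace the minimax theorem by a few lines.

## 2. Proof of Theorem 1

For each tuple $(K_1,\dots,K_k)\in\mathcal F_1\times\dots\times\mathcal F_k$ fix a *witness*
$$q(K_1,\dots,K_k)\in B_X\cap K_1\cap\dots\cap K_k.$$
Let $P\subset B_X$ be the convex hull of these finitely many points.

Let $\mu=(\mu_1,\dots,\mu_k)$, where $\mu_i$ is any probability distribution on $\mathcal F_i$. Draw the sets $K_i\sim\mu_i$ independently, and put
$$q=q(K_1,\dots,K_k),\qquad \bar q=\mathbb E\,q\in P,\qquad q_i=\mathbb E[\,q\mid K_i\,].$$
The point $q_i$ is a convex combination of witnesses that lie in $K_i$. Hence $q_i\in K_i$.

Let $\varphi_i\in B_Y$ be any function of $K_i$, and let $(\varphi_i')_i$ be a copy of $(\varphi_i)_i$ independent of $K_1,\dots,K_k$. Conditioning on $K_i$ gives $\mathbb E\varphi_i(q_i)=\mathbb E\varphi_i(q)$, and independence gives $\mathbb E\varphi_i(\bar q)=\mathbb E\varphi_i'(q)$. The differences $\varphi_i-\varphi_i'$ are independent, symmetric and of norm at most $2$. Since $\|q\|\le1$,
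$$
\begin{aligned}
\sum_i\mathbb E\,\varphi_i(q_i-\bar q)
&=\mathbb E\sum_i(\varphi_i-\varphi_i')(q)
\le\mathbb E\Big\|\sum_i(\varphi_i-\varphi_i')\Big\|\\
&=\mathbb E\Big\|\sum_i\varepsilon_i(\varphi_i-\varphi_i')\Big\|
\le 2\,T_p(Y)\,k^{1/p}=:R .
\end{aligned}
$$
The vector $q_i-\bar q$ is itself a function of $K_i$, and $Y$ is norming. Taking the supremum over the functions $\varphi_i$ therefore yields
$$\sum_i\mathbb E\operatorname{dist}(\bar q,K_i)\le\sum_i\mathbb E\|q_i-\bar q\|\le R.\tag{1}$$

The function $L(x,\mu)=\sum_i\sum_{K\in\mathcal F_i}\mu_i(K)\operatorname{dist}(x,K)$ is continuous, convex in $x$ and affine in $\mu$. By the minimax theorem and (1),
$$\min_{x\in P}\sum_i\max_{K\in\mathcal F_i}\operatorname{dist}(x,K)=\min_{x\in P}\max_\mu L(x,\mu)=\max_\mu\min_{x\in P}L(x,\mu)\le R.$$
Divide by $k$. ∎

## 3. From Helly to type

Following Beck [2], call $X$ *B-convex* if there are an integer $n\ge1$ and a number $b<n$ such that any $x_1,\dots,x_n\in B_X$ admit signs $\sigma_i=\pm1$ with $\|\sum_i\sigma_ix_i\|\le b$.

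**Lemma 3.** *If $h_k(X)<1$ for some $k$, then $X$ is B-convex.*

The sets $K_j$ below have the same incidence pattern as those in [6, Section 4]. There the vertices are specially constructed, while here they are arbitrary.

*Proof.* Fix $r$ with $h_k(X)<r<1$ and a positive integer $m$ with $k/m<1-r$. Take any $n=\binom mk$ vectors $x_J\in B_X$, indexed by the $k$-element sets $J\subset[m]$, and put
$$K_j=\operatorname{conv}\{x_J: J\ni j\},\qquad j\in[m].$$
Any $k$ of these compact sets share a point $x_J$. So there are points $z_j\in K_j$ that all lie within $r$ of one point, and hence within $2r$ of each other.

Write $z_1=\sum_J\alpha_Jx_J$ as a convex combination. Since $\sum_{j=1}^m\sum_{J\ni j}\alpha_J=k$, some $j$ satisfies $\sum_{J\ni j}\alpha_J\le k/m$. For this $j$, write $z_j=\sum_J\beta_Jx_J$ as a convex combination supported on $\{J:J\ni j\}$.

The numbers $a_J=\beta_J-\alpha_J\in[-1,1]$ sum to zero, and those with $J\ni j$ sum to at least $1-k/m$. Hence $\sum_J|a_J|\ge2(1-k/m)$. Choose signs with $\sigma_Ja_J=|a_J|$, so that $|\sigma_J-a_J|=1-|a_J|$. As $\sum_Ja_Jx_J=z_j-z_1$,
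$$\Big\|\sum_J\sigma_Jx_J\Big\|\le\|z_j-z_1\|+\sum_J(1-|a_J|)\le n-2\Big(1-r-\frac km\Big).$$
The right side is less than $n$ and does not depend on the vectors. ∎

The next lemma is due to Pisier [9], and we prove it to keep the paper self-contained. As in the classical argument, we first improve the trivial $n$-term $L_2$ estimate. A single induction then replaces the usual passage through submultiplicative constants.

**Lemma 4 (Pisier).** *A B-convex space has non-trivial type.*

*Proof.* Write $\|Z\|_2=(\mathbb E\|Z\|^2)^{1/2}$, and let $n,b$ be as in the definition. For $x_1,\dots,x_n\in B_X$, one choice of signs gives a sum of norm at most $b$, and every choice gives norm at most $n$. Thus $\|\sum_i\varepsilon_ix_i\|_2\le n-c$ for some $c=c(n,b)>0$.

Given $y_1,\dots,y_n\in X$, write $y_i=t_ix_i$ with $t_i=\|y_i\|$ and $x_i\in B_X$, and let $t=\min_it_i$. By the triangle inequality,
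$$\Big\|\sum_i\varepsilon_iy_i\Big\|_2\le t(n-c)+\sum_i(t_i-t)=\sum_it_i-c\min_it_i .$$
On the compact set $\{t_i\ge0,\ \sum_it_i^2=n\}$ the right side is continuous and strictly less than $n$, because $\sum_it_i\le n$ with equality only when all $t_i=1$. Its maximum there is thus $\theta n$ for some $\theta<1$. By homogeneity,
$$\mathbb E\Big\|\sum_{i=1}^n\varepsilon_iy_i\Big\|^2\le\theta^2n\sum_{i=1}^n\|y_i\|^2\qquad\text{for all }y_1,\dots,y_n\in X.\tag{2}$$

Choose $p\in(1,2]$ with $\gamma:=\theta n^{1-1/p}<1$, and let $C=n/(1-\gamma)$. We prove by induction on $N$ that all $y_1,\dots,y_N\in X$ satisfy
$$\Big\|\sum_{i=1}^N\varepsilon_iy_i\Big\|_2\le C\,S^{1/p},\qquad\text{where } S=\sum_{i=1}^N\|y_i\|^p.$$
This gives type $p$. For $N\le n$ it follows from the triangle inequality.

For $N>n$, order the vectors by non-increasing norm. Set aside the first $n$, and deal the rest into $n$ piles according to the index modulo $n$. For $i>n$, the term $\|y_i\|^p$ is at most the average of the $n$ preceding terms. For indices in the same pile these blocks of preceding terms are disjoint. So each pile has $\sum\|y_i\|^p\le S/n$.

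Let $Z_j$ be the sum of $\varepsilon_iy_i$ over the $j$-th pile. By induction, $\|Z_j\|_2\le C(S/n)^{1/p}$. The $Z_j$ are independent and symmetric, so we may multiply them by fresh random signs and apply (2) conditionally on their values. This gives
$$\Big\|\sum_{j=1}^nZ_j\Big\|_2\le\theta n\,C(S/n)^{1/p}=\gamma\,C\,S^{1/p}.$$
The vectors set aside contribute at most $nS^{1/p}$, and $n+\gamma C=C$. ∎

## 4. Proof of Theorem 2

(d)⇒(a) is Theorem 1 with $Y=X^*$, and (a)⇒(b) is trivial. Lemmas 3 and 4 give (b)⇒(c).

For (c)⇒(d), apply Theorem 1 to the space $X^*$ with the norming subspace $Y=X$. It gives $h_k(X^*)\to0$. By the implication (b)⇒(c) for the space $X^*$, that space has non-trivial type. ∎

## 5. Two remarks

Neither remark is needed for the proofs above.

**Avoiding the minimax theorem.** Theorem 1 also follows from (1) by a nearest-point argument in the style of Blackwell [3]. Consider the compact convex set
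$$D=\Big\{(x,s)\in P\times[0,\infty)^k:\ \sum_is_i\le R\Big\}.$$
Let $g(x,s)$ be the vector with coordinates $\operatorname{dist}(x,K)-s_i$, for $i\in[k]$ and $K\in\mathcal F_i$. Choose $w\in D$ minimizing the Euclidean length $|e|$ of the positive part $e=g(w)_+$. We must show that $e=0$.

Take $\mu_i$ proportional to $(e_{i,K})_K$, or arbitrary if these numbers all vanish. By (1), the point $w'=\big(\bar q,(\mathbb E\operatorname{dist}(\bar q,K_i))_i\big)$ lies in $D$. By the choice of the $\mu_i$, the vector $g(w')$ is orthogonal to $e$. For $0<t<1$, convexity gives $g((1-t)w+tw')\le(1-t)e+t\,g(w')$ coordinatewise. Minimality then gives
$$|e|^2\le(1-t)^2|e|^2+t^2|g(w')|^2,$$
which fails for small $t$ unless $e=0$.

**Hilbert space.** Here the random vectors $q_i-\bar q$ are the projections of $q-\bar q$ onto mutually orthogonal subspaces of $L_2(X)$, namely the mean-zero functions of $K_i$. Bessel's inequality gives
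$$\sum_i\mathbb E\|q_i-\bar q\|^2\le\mathbb E\|q-\bar q\|^2\le1.$$
By Cauchy–Schwarz, (1) holds with $R=\sqrt k$. The same proof therefore recovers the bound $k^{-1/2}$ of [1], in the averaged colorful form noted in [6].
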